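\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{conj}{Conjecture}
\DeclareMathOperator{\odd}{odd}

\begin{document}

\title{\bf A short proof of the matching bound for 1-planar graphs with minimum degree 6}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is 1-planar if it can be drawn in the plane with at most one crossing on every edge. Huang, Ouyang and Dong settled a conjecture of Biedl and Wittnebel by showing that a 1-planar graph with minimum degree 6 and $n\ge 36$ vertices has a matching with at least $\frac{3n+4}{7}$ edges, which is best possible. We give a short proof of this theorem from the Tutte--Berge formula and Euler's formula. The main step is an elementary refinement of the edge bound $4n-8$: if deleting an independent set from a 1-planar graph with $n\ge 3$ vertices leaves $c$ components, then the graph has at most $4n-7-c$ edges.
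\end{abstract}

\section{Introduction}

In a {\em drawing} of a graph, the vertices are distinct points of the plane and the edges are simple arcs that join their ends and pass through no other vertex. As usual, adjacent edges are not allowed to cross. A drawing is {\em 1-planar} if no edge has more than one crossing, and a graph with such a drawing is a {\em 1-planar graph}. These graphs go back to Ringel~\cite{R}, and \cite{KLM} is a guide to the literature. A 1-planar graph with $n\ge 3$ vertices has at most $4n-8$ edges (see \cite{PT}), so its minimum degree is at most 7.

A {\em matching} is a set of pairwise disjoint edges. Nishizeki and Baybars~\cite{NB} found how large a matching is guaranteed in a planar graph of given minimum degree and connectivity. For 1-planar graphs, Biedl and Wittnebel obtained the following tight bounds.

\begin{theo}[\cite{BW}]
Let $G$ be a simple 1-planar graph with $n$ vertices and minimum degree $\delta$. The size of a maximum matching of $G$ is at least $\frac{n+12}{7}$ when $\delta=3$ and $n\ge 7$, at least $\frac{n+4}{3}$ when $\delta=4$ and $n\ge 20$, and at least $\frac{2n+3}{5}$ when $\delta=5$ and $n\ge 21$.
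\end{theo}

For $\delta=6$ they gave arbitrarily large examples with no matching of size above $\frac{3n+4}{7}$, and conjectured a lower bound of $\frac37n+O(1)$. Huang, Ouyang and Dong proved the conjecture in its sharp form.

\begin{theo}[\cite{HOD}]\label{main}
If $G$ is a simple 1-planar graph with minimum degree 6 and $n\ge 36$ vertices, then $G$ has a matching of size at least $\frac{3n+4}{7}$. Equality is attained for infinitely many $n$.
\end{theo}

The proof in \cite{HOD} is the only earlier one we know. Its main difficulty lies in the components isomorphic to $K_5$ that may remain after a vertex set $S$ is deleted, since their vertices may have only two neighbours each in $S$. These components are treated by a case analysis of the drawing around them, followed by three kinds of contraction. The argument also uses the uniqueness of the 1-planar drawing of $K_5$, the fact that $K_7-E(K_3)$ is not 1-planar \cite{Kor}, and two edge bounds for bipartite 1-planar graphs \cite{HODb,Kar}.

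In this paper we prove Theorem~\ref{main} without any of these tools. The idea is to count the edges inside the components together with those going to $S$. At least 20 edges meet a component with five vertices, and this exactly cancels the contribution $4\cdot 5$ of its vertices to the bound $4n-8$. So it is enough to improve that bound by one edge for each further component, which we do in Lemma~\ref{key}. The routine reduction to small components (Proposition~\ref{reduction}) follows \cite{HOD} and the scheme of \cite{NB,BW}, and the extremal graphs are those of \cite{BW}. We include both arguments.

Section~\ref{sec2} fixes notation, Section~\ref{sec3} contains the edge bound, and Section~\ref{sec4} deduces Theorem~\ref{main}. Section~\ref{sec5} comments on the threshold 36 and on minimum degree 7.

\section{Terminology and notation}\label{sec2}

Graphs are finite and simple, and need not be connected. For $S\subseteq V(G)$, we write $G\setminus S$ for the graph left after deleting the vertices of $S$. We write $c(G\setminus S)$ for its number of components, and $\odd(G\setminus S)$ for the number of {\em odd} components, that is, those with an odd number of vertices. The set $S$ is {\em independent} if no edge has both ends in $S$. The empty set is independent.

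A {\em plane graph} is a graph drawn without crossings. We use two textbook facts.
\begin{itemize}
\item[(P1)] By Euler's formula, a plane graph with $n\ge 3$ vertices has at most $3n-6$ edges, and at most $2n-4$ if it is bipartite.
\item[(P2)] The dual of a plane graph is connected, even when the graph itself is not. Thus, if the faces are split into two non-empty classes, some edge lies on the boundary of a face from each class.
\end{itemize}

\section{Preliminary results}\label{sec3}

The only result on matchings that we need is the following.

\begin{lemma}[Tutte--Berge formula \cite{Be}]\label{TB}
In a graph $G$ with $n$ vertices, a maximum matching has size
\[
\frac12\Big(n-\max_{S\subseteq V(G)}\big(\odd(G\setminus S)-|S|\big)\Big).
\]
\end{lemma}

The next bound is due to Czap and Hud\'ak. We include a proof.

\begin{lemma}[\cite{CH}]\label{crossings}
A 1-planar drawing of a graph with $n\ge 3$ vertices has at most $n-2$ crossings.
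\end{lemma}

\begin{proof}
Suppose that there are $x$ crossings. Erase the uncrossed edges and make each crossing a new vertex. Each new vertex is joined to four distinct old vertices, so we obtain a simple bipartite plane graph with $n+x$ vertices and $4x$ edges. By (P1), $4x\le 2(n+x)-4$.
\end{proof}

The following planar lemma is a close relative of Dillencourt's result \cite{D} that, in a plane triangulation, each face of the subgraph induced by a set $S$ contains at most one component of the rest. Biedl and Wittnebel \cite{BWmax} extended that result to triangulated 1-planar drawings in their work on matchings in maximal 1-planar graphs. We argue directly.

\begin{lemma}\label{planar}
Let $P$ be a plane graph with $n\ge 3$ vertices, and let $S$ be an independent set of $P$. Then
\[
|E(P)|+c(P\setminus S)\le 3n-5.
\]
\end{lemma}

\begin{proof}
We use induction on $c(P\setminus S)$. If $c(P\setminus S)\le 1$, apply (P1). Otherwise fix a component $F$ of $P\setminus S$, and call a face of $P$ {\em red} if its boundary contains a vertex of $F$. At least one face is red.

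We claim that some vertex $v\notin S\cup V(F)$ lies on the boundary of a red face. If all faces are red, any vertex of another component of $P\setminus S$ will do. If not, then by (P2) some edge lies on the boundaries of both a red face and a non-red face. As $S$ is independent, this edge has an end $v\notin S$. As $v$ lies on the boundary of a non-red face, $v\notin V(F)$. This proves the claim.

Inside this red face, draw an edge from $v$ to a vertex of $F$. Its ends lie in different components of $P\setminus S$, so the new plane graph is simple and $S$ is still independent. The number $|E(P)|$ has gone up by one and $c(P\setminus S)$ has gone down by one, so the induction hypothesis gives the result.
\end{proof}

We pass to 1-planar graphs by the standard device of deleting one edge at each crossing.

\begin{lemma}\label{key}
Let $H$ be a 1-planar graph with $n\ge 3$ vertices, and let $S$ be an independent set of $H$. Then
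\[
|E(H)|+c(H\setminus S)\le 4n-7.
\]
\end{lemma}

\begin{proof}
Take a 1-planar drawing of $H$ and delete one edge from each crossing pair. This leaves a spanning plane subgraph $P$ in which $S$ is independent. We have $|E(H)|\le |E(P)|+n-2$ by Lemma~\ref{crossings}, and $c(H\setminus S)\le c(P\setminus S)$ because only edges were deleted. Now apply Lemma~\ref{planar} to $P$.
\end{proof}

\section{The proof of Theorem~\ref{main}}\label{sec4}

Let $G$ be a 1-planar graph with minimum degree at least 6 and $n\ge 36$ vertices. For a given $S\subseteq V(G)$, let $a_k$ be the number of components of $G\setminus S$ with exactly $k$ vertices.

\begin{prop}\label{reduction}
Suppose that every non-empty $S\subseteq V(G)$ satisfies
\begin{equation}\label{star}
3a_1+2a_3+a_5\le 4|S|-4. \tag{$*$}
\end{equation}
Then $G$ has a matching of size at least $\frac{3n+4}{7}$.
\end{prop}

\begin{proof}
By Lemma~\ref{TB}, it suffices to show that every $S\subseteq V(G)$ satisfies
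\begin{equation}\label{goal}
n\ge 7\big(\odd(G\setminus S)-|S|\big)+8.
\end{equation}
If $S\ne\emptyset$, then counting the vertices in $S$ and in the odd components, and applying \eqref{star}, gives
\[
n\ \ge\ |S|+7\odd(G\setminus S)-(6a_1+4a_3+2a_5)\ \ge\ 7\odd(G\setminus S)-7|S|+8.
\]
Let $S=\emptyset$. Every component of $G$ has at least 7 vertices. One with exactly 7 would be $K_7$, whose 21 edges are too many for Lemma~\ref{key} with the empty independent set. Hence $\odd(G)\le n/9$, and \eqref{goal} follows since $\frac79n+8\le n$ for $n\ge 36$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We verify \eqref{star} for a non-empty set $S\subseteq V(G)$. Call a component of $G\setminus S$ {\em small} if it has 1, 3 or 5 vertices, and let $T$ be the set of all vertices in small components. If $T=\emptyset$, then \eqref{star} is trivial. Otherwise let $H$ be the subgraph of $G$ with vertex set $S\cup T$ whose edges are all the edges of $G$ with at least one end in $T$. Then $H$ is 1-planar, $|V(H)|\ge 7$, the set $S$ is independent in $H$, and
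\[
|V(H)|=|S|+a_1+3a_3+5a_5,\qquad c(H\setminus S)=a_1+a_3+a_5.
\]
If $F$ is a small component with $k$ vertices, the number of edges with at least one end in $F$ is
\[
\sum_{v\in V(F)}\deg_G(v)-|E(F)|\ \ge\ 6k-\binom k2 .
\]
For $k=1,3,5$ the right side equals $6,15,20$. No edge meets two components, so $|E(H)|\ge 6a_1+15a_3+20a_5$. Lemma~\ref{key} now yields
\[
7a_1+16a_3+21a_5\ \le\ 4\big(|S|+a_1+3a_3+5a_5\big)-7,
\]
that is, $3a_1+4a_3+a_5\le 4|S|-7$. This implies \eqref{star}, and the lower bound follows from Proposition~\ref{reduction}.

For tightness we recall the construction of \cite{BW}. Drawing both diagonals in every face of a plane cube gives a simple 6-regular 1-planar graph with 8 vertices. Take $r\ge 5$ copies of this drawing, choose in each a vertex on the outer region, and identify the chosen vertices to a single vertex $s$. The resulting graph is 1-planar, with minimum degree 6 and $n=7r+1$ vertices. Deleting $s$ leaves $r$ odd components, so by Lemma~\ref{TB} no matching has more than $\frac12(n-r+1)=\frac{3n+4}{7}$ edges.
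\end{proof}

\section{Further study}\label{sec5}

The hypothesis $n\ge 36$ was used only for $S=\emptyset$, to obtain $n\ge 7q+8$ where $q=\odd(G)$. When $q\ge 4$, this already follows from $n\ge 9q$. When $q\le 3$, it holds for all $n\ge 29$, and also for $n=28$ because $q$ is then even. Thus Theorem~\ref{main} is valid for all $n\ge 28$.

For minimum degree 7, the examples in \cite{BW} suggest the following statement, recorded as a conjecture in \cite{HOD}.

\begin{conj}
For all sufficiently large $n$, every 1-planar graph with $n$ vertices and minimum degree 7 has a matching of size at least $\frac{11n+12}{23}$.
\end{conj}

Our argument does not settle this. One would have to control odd components $F$ with up to 21 vertices. For the larger ones, the lower bound $7|V(F)|-|E(F)|$ on the number of edges meeting $F$ can fall below $4|V(F)|$, and then our count gives no information.

\end{document}
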